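# Squarefree quadratic degenerations of smooth toric varieties with a uniform bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective toric variety of dimension $d$, and let $L$ be an ample divisor such that $L-K_X$ is nef. We prove that the polytope of $c_dL$ has a regular unimodular flag triangulation, where $c_d$ depends only on $d$. The embedding given by $c_dL$ therefore has a squarefree quadratic initial ideal, and it degenerates to a reduced union of coordinate subspaces. The result applies in particular to the adjoint divisors $K_X+mL'$, for every ample $L'$ and every $m\ge d+2$.

## 1. Introduction

Varieties are defined over an algebraically closed field $\mathbb K$ of characteristic zero. The statements on initial ideals hold over any field.

Let $P\subseteq\mathbb R^d$ be a full dimensional lattice polytope, $A=P\cap\mathbb Z^d$, and $X_A$ the embedded toric variety with ideal $I_A$. Chirivì, Costa Cesari, Fang and Littelmann [CCFL] attach a quasi-valuation $\mathcal V_\Psi$ to each rational point $\Psi$ of a higher rank GKZ-fan of $A$. It has a finite Khovanskii basis, and its graded algebra defines a reduced union of toric varieties, indexed by the polytopes of a regular subdivision.

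This degeneration is simplest when the subdivision is a *unimodular* triangulation. The coordinates then form a Khovanskii basis, and the components are linear spaces. Suppose that the triangulation is also *flag*, i.e. its minimal non-faces have two elements. Then one obtains a standard monomial theory with squarefree quadratic straightening relations, as for Grassmannians. A regular unimodular flag triangulation is called *quadratic*. We ask which multiple of a polarization is needed to obtain one.

### 1.1. Unimodular triangulations of dilated polytopes

Knudsen, Mumford and Waterman proved that some dilate $cP$ has a regular unimodular triangulation [KKMS, Chapter III]. This is the combinatorial core of semistable reduction. Haase, Paffenholz, Piechnik and Santos [HPPS, §4] made the factor $c$ effective, with a bound doubly exponential in the volume of $P$. Liu [Li] showed that all dilates beyond a threshold depending on $P$ have unimodular triangulations.

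The published factors depending only on the dimension concern weaker conclusions: the Koszul property [BGT], unimodular covers [BG], and, for $d=3$, unimodular triangulations which are not required to be regular [KS, SZ]. Regularity is essential here, because only regular subdivisions occur in the GKZ-fan.

Smooth toric varieties are expected to behave better. Sturmfels [St2] suggested that their projectively normal embeddings might always have quadratic Gröbner bases. Corey and Payne [CP] recently constructed quadratic triangulations of all smooth reflexive polytopes of dimension at most nine.

### 1.2. A uniform dilation factor

**Theorem A.** *For every $d\ge1$ there is a positive integer $c_d$ with the following property. Let $X$ be a smooth projective toric variety of dimension $d$, and let $P$ be the polytope of an ample divisor $L$ such that $L-K_X$ is nef. Then $cP$ has a quadratic triangulation for every positive multiple $c$ of $c_d$.*

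The hypothesis has the form familiar from effective base point freeness [Ko]. It places no restriction on $X$ and no bound on the volume of $P$.

**Corollary B.** *Let $L$ be any ample divisor on a smooth projective toric variety $X$ of dimension $d$. The polytopes of the following divisors have quadratic triangulations:*

1. *$c_d(K_X+mL)$, for every $m\ge d+2$;*
2. *$c_d\nu L$, for every positive integer $\nu$ such that $K_X\cdot C\le\nu\,L\cdot C$ for all invariant curves $C$.*

Theorem A is a special case of Theorem 4.3, which also covers singular polytopes. We do not remove the factor $\nu$ in (2), we do not answer Sturmfels' question for undilated polytopes, and we make no attempt to optimize $c_d$.

### 1.3. The method

The main task is to find a regular triangulation of a bounded dilate of $P$ whose simplices have bounded volume. The facets define a norm at each point of $P$. As is usual in mesh generation, we start from a Delaunay-type triangulation adapted to these norms.

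The lattice may, however, be arbitrarily dense in some directions, and these directions vary from point to point. We deal with this in two steps. First, a parity argument produces slowly varying diagonal sublattices which are equally dense in all directions, and the vertices are taken from them. Second, we return to the full lattice in $d$ rounds. A round subdivides along a subspace by an arbitrarily large factor, but multiplies denominators only by a bounded number. It relies on a discrete Minkowski integral, in the spirit of fiber polytopes [BS].

### 1.4. Outline of the paper

Section 2 introduces tame polytopes and their local lattices. Section 3 constructs the triangulation with bounded volumes. Section 4 turns it into a quadratic triangulation. Theorem A and the resulting degenerations are deduced in Section 5.

## 2. Tame polytopes and local lattices

In this section we isolate the property of $P$ which the construction uses.

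### 2.1. Regular subdivisions

A subdivision of a polytope is *regular* if its maximal cells are the domains of linearity of a convex piecewise-linear function. A finite set of points with heights defines one through the lower faces of the lifted convex hull. (Upper faces are used in [CCFL], which changes a sign.) We use two standard facts; see [DRS, §2.3] and [KKMS, Chapter III].

- **(R1)** Let $\Delta$ be regular, and let $G$ be a continuous function which is convex and piecewise-linear on each cell of $\Delta$. Subdividing each cell into the domains of linearity of $G$ gives a regular subdivision.
- **(R2)** A regular subdivision can be refined to a regular triangulation without new vertices. Its barycentric subdivision is also regular.

### 2.2. Tame polytopes

Let $\ell_i\ge0$ be the facet inequalities of $P$, where $\ell_i$ is an integral affine function with primitive linear part $u_i$.

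**Definition 2.1.** Let $t$ be a positive integer. The polytope $P$ is *$t$-tame* if for every vertex $v$ there are $d$ linearly independent vectors $z\in\mathbb Z^d$ such that
$$|u_i(z)|\le t\,(1+\ell_i(v))\quad\text{for all }i.$$

**Proposition 2.2.** *Let $X$ be a simplicial projective toric variety whose maximal cones have multiplicity at most $\mu$. If $L$ is an ample Cartier divisor and $L-K_X$ is nef, then the polytope $P$ of $L$ is $d\mu$-tame.*

*Proof.* Let $v$ be a vertex and let $e_1,\dots,e_d$ be the basis dual to the facet normals at $v$. The primitive edge vectors at $v$ are positive integer multiples of the $e_j$. Hence $v+e_j\in P$, that is, $u_i(e_j)\ge-\ell_i(v)$.

The polytope of $L-K_X$ is given by $\ell_i\ge-1$ for all $i$. By nefness it contains $v-\sum_je_j$ [CLS, Theorems 6.1.7 and 6.3.12]. Thus $\sum_ju_i(e_j)\le1+\ell_i(v)$.

Together these inequalities give $|u_i(e_j)|\le d(1+\ell_i(v))$. Multiplying the $e_j$ by the multiplicity of the cone makes them integral. ∎

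**Convention.** In the rest of this section and in Section 3, $P$ is $t$-tame and we work in $nP$. The word *bounded* and the symbol $O(\cdot)$ refer to constants depending only on $d$ and $t$, and **not on $P$ or $n$**. At finitely many places the positive integer $n$ is required to exceed such a constant. We put $T=(d+1)t$.

For $x\in nP$ define a norm on $\mathbb R^d$ by
$$\|z\|_x=\max_i\frac{|u_i(z)|}{1+\ell_i(x/n)}.$$
Let $B_x$ be its unit ball and $\lambda_1(x)\le\dots\le\lambda_d(x)$ the successive minima of $\mathbb Z^d$ for this norm.

**Lemma 2.3.** *Let $x,y\in nP$.*

1. *We have $\lambda_d(x)\le T$.*
2. *If $\|y-x\|_x\le\rho<n$, then $(1-\rho/n)\|z\|_y\le\|z\|_x\le(1+\rho/n)\|z\|_y$ for all $z$.*

*Proof.* Write $x/n$ as a convex combination of at most $d+1$ vertices. One of them, say $v$, has coefficient at least $1/(d+1)$. Then $1+\ell_i(x/n)\ge(1+\ell_i(v))/(d+1)$ for all $i$, which gives (1). In (2), the quotient of $1+\ell_i(y/n)$ by $1+\ell_i(x/n)$ lies between $1-\rho/n$ and $1+\rho/n$. ∎

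### 2.3. Local lattices

For a rational subspace $V$, let $I(V)\subseteq\{1,\dots,d\}$ be the set of positions which occur as the first odd coordinate of a vector in $V\cap\mathbb Z^d$. This is the set of pivots of the reduction of $V\cap\mathbb Z^d$ modulo $2$. Since $V\cap\mathbb Z^d$ is saturated, $|I(V)|=\dim V$. Moreover, $V\subseteq V'$ implies $I(V)\subseteq I(V')$.

Let $V(x,s)$ be the span of the integral vectors $z$ with $\|z\|_x\le s$. For $1\le k\le d$ put
$$s_k(x)=\min\{s\mid k\in I(V(x,s))\},\qquad m_k(x)=\lfloor\log_2(T/s_k(x))\rfloor\ge0.$$

**Definition 2.4.** The *local lattice* at $x$ is $\Lambda(x)=2^{m_1(x)}\mathbb Z\times\dots\times2^{m_d(x)}\mathbb Z$.

By Lemma 2.3 and the monotonicity of $I$, if $\|y-x\|_x$ is bounded then
$$\lambda_i(y)/\lambda_i(x)=1+O(1/n),\qquad s_k(y)/s_k(x)=1+O(1/n).\tag{2.1}$$

For each $x$ choose linearly independent $z_1,\dots,z_d\in\mathbb Z^d$ with $\|z_i\|_x=\lambda_i(x)$. Put
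$$V_i=\langle z_1,\dots,z_i\rangle_{\mathbb R},\qquad p_i=\lfloor\log_2(T/\lambda_i(x))\rfloor,$$
so that $p_1\ge\dots\ge p_d\ge0$.

**Lemma 2.5.** *The lattice $\Lambda(x)$ has covolume $2^{p_1+\dots+p_d}$, and $\operatorname{vol}B_x=O(2^{p_1+\dots+p_d})$. There are vectors $a_i\in\Lambda(x)\cap2^{p_i}\mathbb Z^d$ such that $a_1,\dots,a_i$ is a basis of $V_i$ and $\|a_i\|_x\le2^{i-1}T$, for $i=1,\dots,d$.*

*Proof.* Write $I(V_i)=\{k_1,\dots,k_i\}$. The space $V(x,s)$ equals $V_j$, where $j$ is the number of successive minima not exceeding $s$. Hence $s_{k_i}(x)=\lambda_i(x)$ and $m_{k_i}(x)=p_i$, which gives the covolume. Minkowski's second theorem gives $\operatorname{vol}B_x\le2^d/\prod_i\lambda_i(x)$, and the bound on $\operatorname{vol}B_x$ follows.

Put $M_i=V_i\cap\mathbb Z^d$. The projection $M_i\to\mathbb Z^i$ to the coordinates $k_1,\dots,k_i$ is an isomorphism modulo $2$, hence modulo every power of $2$. Consider the vectors of $M_i$ whose $k_j$-th coordinate is divisible by $2^{p_j}$ for all $j\le i$. They form a subgroup of index $2^{p_1+\dots+p_i}$ which is contained in $2^{p_i}M_i$. In particular they satisfy the remaining congruences defining $\Lambda(x)$, so this subgroup is $\Lambda(x)\cap V_i$.

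Comparing the indices for $i$ and $i-1$, we see that the image of $\Lambda(x)\cap V_i$ in $M_i/M_{i-1}\cong\mathbb Z$ has index $2^{p_i}$. So there is $a_i\in\Lambda(x)\cap V_i$ congruent to $2^{p_i}z_i$ modulo $V_{i-1}$. After subtracting an integral combination of $a_1,\dots,a_{i-1}$, we have
$$\|a_i\|_x\le T+\tfrac12\sum_{j<i}\|a_j\|_x.$$
The norm bound follows by induction. ∎

## 3. Regular triangulations with simplices of bounded volume

This section contains the main construction. We say that a point or a vector has *complexity at most $h$ in a $d$-simplex $\tau$* if its barycentric coordinates are rational, with numerators and denominators of absolute value at most $h$. The barycentric coordinates of a vector sum to zero. We write $\Gamma_\tau$ for the lattice generated by the edge vectors of $\tau$.

### 3.1. A first triangulation

We use the following consequence of [NN, Theorem 2.5.1 and Proposition 2.3.2]. For every convex body $G\subseteq\mathbb R^d$ there is a $C^2$ convex function $f$ on its interior, the universal barrier, such that
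$$q_x(z)^2\le D^2f(x)[z,z]\le C(d)\,q_x(z)^2.$$
Here $q_x$ is the norm with unit ball $\{z\mid x\pm z\in G\}$.

Take $G=\{\ell_i\ge-1\text{ for all }i\}$ and replace $f(x)$ by $n^2f(x/n)$. We obtain a convex function $f$ on $nP$ with
$$\|z\|_x^2\le D^2f(x)[z,z]\le C(d)\|z\|_x^2.\tag{3.1}$$

**Proposition 3.1.** *For $n$ large there is a regular triangulation $\Delta_d$ of $nP$, with rational vertices of bounded denominators, having the following property. Let $\tau$ be a $d$-simplex of $\Delta_d$, let $x$ be one of its vertices, and let $a_i,p_i$ be the data attached to $x$. Then:*

1. *the diameter of $\tau$ for $\|\cdot\|_x$ is bounded;*
2. *the vectors $a_1,\dots,a_d$ have bounded complexity in $\tau$;*
3. *$\operatorname{vol}\tau=O(2^{p_1+\dots+p_d})$.*

*Proof.* Put $R=2^dT$ and assume $n\ge2R$. For an arbitrary $x\in nP$, tile $\mathbb R^d$ by the translates of $\sum_j[0,1]a_j$ under $\sum_j\mathbb Za_j$. Let $\Pi$ be a tile containing $x$. Its diameter for $\|\cdot\|_x$ is at most $R$.

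Suppose that $\ell_i(y/n)\le0$ for some $y\in\Pi$. Then $\ell_i(x/n)\le(R/n)(1+\ell_i(x/n))$, so $\ell_i(x/n)\le1$ and $|u_i(a_j)|\le2R$ for all $j$. Therefore, in the basis $a_1,\dots,a_d$, the polytope $nP\cap\Pi$ is defined by integral inequalities with bounded linear parts. By Cramer's rule its vertex set $S_x$ lies in $q^{-1}\Lambda(x)$, for an integer $q=q(d,t)$.

The union $S$ of all the $S_x$ lies in $q^{-1}\mathbb Z^d\cap nP$, so it is finite. Give its points the heights $f$, and let $F\ge f$ be the resulting convex piecewise-linear function on $nP$. Each $x$ is a convex combination of points of $S_x$, which are at distance at most $R$ from it. Taylor's formula, (3.1) and Lemma 2.3 give $F\le f+C_0$ with $C_0$ bounded.

Fix a bounded $\rho$ with $\rho^2>18C_0$, and assume $n\ge2\rho$. Suppose that two points $y,y'$ of one cell of $F$ satisfy $\|y'-y\|_y=\rho$, and let $w$ be their midpoint. By (3.1) and Lemma 2.3,
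$$F(w)\ge\tfrac12\big(f(y)+f(y')\big)\ge f(w)+\rho^2/18,$$
a contradiction. Cells are convex, so $\|y'-y\|_y<\rho$ for any two points of a cell. Let $\Delta_d$ be a regular triangulation refining this subdivision without new vertices. It satisfies (1).

Now let $\tau$ and $x$ be as in the statement. Each vertex of $\tau$ lies in some $S_{x'}$. Applying (2.1) twice gives $m_k(x')\ge m_k(x)-1$ for $n$ large. So all vertices of $\tau$ lie in $(2q)^{-1}\Lambda(x)$.

By (1) and Lemma 2.5, every determinant formed from edges of $\tau$ and vectors $a_i$ is $O(\operatorname{covol}\Lambda(x))$. It is also an integer multiple of $(2q)^{-d}\operatorname{covol}\Lambda(x)$. This proves (3), and (2) follows from Cramer's rule. ∎

### 3.2. Subdividing a simplex along a subspace

Fix $d$ and $h$. Let $\tau$ be a $d$-simplex, and let $|\cdot|$ be the maximum norm in its barycentric coordinates. Only finitely many subspaces $V$ are spanned by vectors of complexity at most $h$. Cut $\tau$ by all hyperplanes of the form $\operatorname{aff}(\sigma)+V$, where $V$ is such a subspace and $\sigma$ is a face of $\tau$. Let $\mathcal B$ be the barycentric subdivision of the result and $B$ its vertex set.

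The triangulation $\mathcal B$ is rational, regular and invariant under permutations of the vertices of $\tau$. By averaging, choose an invariant convex function $g:\tau\to[0,1]$ defining it. There is $\gamma\in(0,1]$ such that
$$g\Big(\frac1{|B_0|}\sum_{b\in B_0}b\Big)\le\frac1{|B_0|}\sum_{b\in B_0}g(b)-\gamma\tag{3.2}$$
whenever $B_0\subseteq B$ is not contained in a simplex of $\mathcal B$. Put $\delta=\gamma/4$. In barycentric coordinates, all these choices depend only on $d$ and $h$.

Let $V\ne0$ be one of the subspaces above. A non-zero vector of $V$ is *elementary* if the support of its barycentric coordinates is minimal. Up to scaling there are at most $2^{d+1}$ elementary vectors. Let $\varphi:\tau\to[0,\delta]$ be an affine function which is non-constant along each of them.

Suppose that a positive integer $k_b$ is given for every $b\in B$. For each $b$, and each sequence $x_1,\dots,x_{k_b-1}$ of vertices of the fiber $\tau\cap(b+V)$, consider the point
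$$z=\frac{b+x_1+\dots+x_{k_b-1}}{k_b}\qquad\text{with height}\qquad g(b)+\frac1{k_b}\sum_{j=1}^{k_b-1}\frac j{k_b}\,\varphi(x_j).\tag{3.3}$$
We call $b$ the *label* of this lifted point. The vertices of $\tau$ occur among the points $z$, so (3.3) defines a regular subdivision of $\tau$. The next lemma says that its cells are thin in all directions of $V$.

**Lemma 3.2.** *Assume $k_b\le(1+\delta)k_{b'}$ for all $b,b'\in B$. For every cell of this subdivision there is an affine map $s$, constant along $V$ and with $s(z)-z\in V$ for all $z$, such that*
$$|z-s(z)|\le\frac{2^{d+3}}{\min_bk_b}\quad\text{on the cell.}$$

*Proof.* Let $\alpha$ be an affine function lying below all lifted points and supporting the cell. Call a lifted point *tight* if its height equals the value of $\alpha$. Let $B_0$ be the set of labels of tight points. For $\theta\in[0,1]$ and $y\in\tau$ put
$$H_\theta(y)=\max\{\alpha(x)-\theta\varphi(x)\mid x\in\tau\cap(y+V)\}.$$
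This function is concave and constant along $V$. Modulo $V$, its domains of linearity are convex hulls of vertices of $\tau$. So $H_\theta$ is affine on each simplex of $\mathcal B$.

*Step 1: $B_0$ lies in a simplex of $\mathcal B$.* Put $H=H_0$, $D=H-\alpha\ge0$ and $\varepsilon_b=1/k_b$. Optimizing over the $x_j$ in (3.3) gives
$$\varepsilon_b\alpha(b)+\varepsilon_b\sum_{j=1}^{k_b-1}H_{j/k_b}(b)\le g(b),$$
with equality for $b\in B_0$. Since $H-\delta\le H_\theta\le H$, we get
$$g(b)-H(b)+\varepsilon_bD(b)\ \begin{cases}\ge-\delta&\text{for }b\in B,\\ \le0&\text{for }b\in B_0.\end{cases}\tag{3.4}$$

Every fiber contains a point at which $D=0$. Then $D$ vanishes at all vertices of the smallest simplex of $\mathcal B$ containing that point. By (3.4) we have $H\le1+\delta$ at these vertices. Hence $H\le2$ on $\tau$, and (3.4) gives $\varepsilon_bD(b)\le2$ for $b\in B_0$.

Let $\varepsilon=\max_b\varepsilon_b$ and $\Phi=g-H+\varepsilon D$. The function $\Phi$ is affine on the simplices of $\mathcal B$, so $\Phi\ge-\delta$ on $\tau$ by (3.4). Since $\varepsilon\le(1+\delta)\varepsilon_b$, we also have $\Phi\le2\delta$ on $B_0$.

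The function $\Phi-g=-(1-\varepsilon)H-\varepsilon\alpha$ is convex. If $B_0$ were not contained in a simplex, (3.2) would give $\Phi\le2\delta-\gamma=-2\delta$ at the barycenter of $B_0$, a contradiction. So we may fix a $d$-simplex $\beta$ of $\mathcal B$ containing $B_0$.

*Step 2: the map $s$.* Call $\theta$ *critical* if $\alpha-\theta\varphi$ is constant along an elementary vector. By the choice of $\varphi$, there are at most $2^{d+1}$ critical values.

Let $\theta$ be non-critical, and let $\widetilde H$ be the affine function which agrees with $H_\theta$ on $\beta$. It is constant along $V$, and $\widetilde H\ge H_\theta\ge\alpha-\theta\varphi$ on $\tau$. The locus where $\widetilde H=\alpha-\theta\varphi$ is therefore a face $\sigma$ of $\tau$. For $y\in\beta$, the maximizers of $\alpha-\theta\varphi$ on the fiber through $y$ are exactly the points of $\sigma\cap(y+V)$.

No non-zero vector of $V$ is parallel to $\sigma$. Otherwise an elementary one would be, and $\theta$ would be critical. So the maximizer is a single point $s_\theta(y)$, where $s_\theta$ is the affine projection onto $\operatorname{aff}(\sigma)$ along $V$.

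A unique maximizing vertex of a polytope is locally constant in $\theta$. Hence $s_\theta$ is constant on each open interval between critical values. Define
$$s=\int_0^1s_\theta\,d\theta.$$
This map is affine and constant along $V$, and $s(z)-z\in V$.

Let $z$ be a tight point with label $b$. Then $x_j=s_{j/k_b}(b)$ whenever $j/k_b$ is non-critical, and $s(z)=s(b)$. Thus (3.3) is a Riemann sum for $s(z)$. The term $b$, each critical value and each of the at most $2^{d+1}+1$ intervals contributes an error of at most $1/k_b$. This proves the estimate at the vertices of the cell, and hence on the cell. ∎

### 3.3. Returning to the full lattice

**Theorem 3.3.** *There is $n=n(d,t)$ such that, for every $t$-tame lattice $d$-polytope $P$, the polytope $nP$ has a regular triangulation whose vertices have bounded denominators and whose simplices have bounded volume.*

*Proof.* Start with the triangulation $\Delta_d$ of Proposition 3.1, and choose a vertex $x$ in each of its $d$-simplices. A $d$-simplex of a refinement inherits the data $x,V_i,a_i,p_i$ from the simplex of $\Delta_d$ containing it. Put $\lambda_{d+1}=T$ and $p_{d+1}=0$.

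We construct successive regular refinements $\Delta_r$, for $r=d,\dots,0$, such that every $d$-simplex $\tau\in\Delta_r$ satisfies:

- **(a)** its vertices have bounded denominators;
- **(b)** the vectors $a_i/2^{p_{r+1}}$, for $i\le r$, have bounded complexity in $\tau$;
- **(c)** $\operatorname{vol}\tau=O\big(\prod_{i\le r}2^{p_i-p_{r+1}}\big)$.

The case $r=d$ is Proposition 3.1, and the case $r=0$ is the theorem. Suppose that $\Delta_r$ is given, with $r\ge1$, and let $h$ be the bound in (b). For a $d$-simplex $\tau\in\Delta_r$ write
$$V=V_r,\qquad k=2^{p_r-p_{r+1}},\qquad a_i'=a_i/2^{p_{r+1}}\quad(i\le r).$$
The $a_i'$ form a basis of $V$, and $a_i'/k\in\mathbb Z^d$ by Lemma 2.5.

*The data.* Equip every $\tau$ with the triangulation $\mathcal B$ and the function $g$ of §3.2. By their symmetry, these agree on common faces. Choose generic values in $[0,\delta]$ at the vertices of $\Delta_r$, and extend them affinely over the simplices. This gives a continuous function $\varphi$ which is as required in §3.2 on every $\tau$.

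Put $\kappa(y)=\lambda_{r+1}(y)/\lambda_r(y)$ and $J=\lceil4/\delta\rceil$. We have $1/2<\kappa(x)/k<2$. By (2.1), $\kappa(y)/\kappa(x)=1+O(1/n)$ for $y\in\tau$.

Call a vertex $b$ of one of the triangulations $\mathcal B$ *active* if $\kappa(b)\ge J$. In that case choose $e\ge0$ with $2^eJ\le\kappa(b)<2^{e+1}J$, and put
$$k_b=2^e\lfloor\kappa(b)/2^e\rfloor.$$
For inactive $b$ put $k_b=1$. The number $k_b$ depends only on the point $b$.

If $b\in\tau$ is active and $n$ is large, the vectors $z_1,\dots,z_r$ chosen at $x$ satisfy $\|z_i\|_b<\lambda_{r+1}(b)$. The integral vectors satisfying this inequality span a space of dimension at most $r$, so they span $V$. Thus $V$ is the same for all $d$-simplices containing a given active vertex.

*The refinement.* Form the lifted points (3.3) in every $\tau$. If such a point lies in a face of $\tau$, then so do $b$ and all the $x_j$. The lifted points in a face are therefore the same for all simplices containing that face. By (R1), the subdivisions of the simplices fit together to a regular subdivision of $nP$. Let $\Delta_{r-1}$ be a regular triangulation refining it without new vertices.

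Let $\tau'\subseteq\tau$ be a $d$-simplex of $\Delta_{r-1}$. Conditions (a)–(c) for $r-1$ follow from the next claim.

**Claim.** *The vertices of $\tau'$ have bounded denominators, the vectors $a_i'/k$ have bounded complexity in $\tau'$, and $\operatorname{vol}\tau'=O(k^{-r}\operatorname{vol}\tau)$.*

Suppose first that $\tau$ contains an inactive vertex. Then $k$ and all $k_b$ with $b\in\tau$ are bounded. The vertices of $\tau'$ have bounded complexity in $\tau$, and the claim follows.

Suppose now that all $b\in\tau$ are active. We have $k_b\le\kappa(b)\le(1+\delta/4)k_b$, so Lemma 3.2 applies for $n$ large. The quotient $k_b/k$ lies between $1/4$ and $4$, and it is a power of $2$ times an integer smaller than $2J$. Its numerator and denominator are therefore bounded.

The points $b$ and the vertices of their fibers have bounded complexity in $\tau$. Write $z=b+\sum_j(x_j-b)/k_b$ in (3.3). We see that the vertices of $\tau'$ lie in $v+\Gamma'$, where $v$ is a vertex of $\tau$ and
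$$\Gamma'=\frac1{q'}\Big(\Gamma_\tau+\sum_{i\le r}\mathbb Z\,\frac{a_i'}k\Big)$$
for a bounded integer $q'$. As $a_i'/k\in\mathbb Z^d$, their denominators are bounded. Moreover $[\Gamma':\Gamma_\tau]=O(k^r)$. Since $\Gamma_{\tau'}\subseteq\Gamma'$, the ratio $k^r\operatorname{vol}\tau'/\operatorname{vol}\tau$ is bounded away from zero.

Let $s$ be given by Lemma 3.2 for the cell containing $\tau'$, and put
$$\Theta(z)=z+(k-1)(z-s(z)).$$
The linear part of $\Theta$ is multiplication by $k$ on $V$ and the identity modulo $V$, so its determinant is $k^r$. By the lemma, the barycentric coordinates in $\tau$ are bounded on $\Theta(\tau')$. Hence $k^r\operatorname{vol}\tau'/\operatorname{vol}\tau$ is also bounded above.

It follows that $[\Gamma':\Gamma_{\tau'}]$ is bounded. So the barycentric coordinates of $a_i'/k$ in $\tau'$ have bounded denominators. They equal the coordinates of $a_i'$ in $\Theta(\tau')$. Measured in $\tau$, the latter simplex has bounded size and volume bounded away from zero, so these coordinates are bounded by Cramer's rule. This proves the claim.

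In each of the $d$ rounds, the numbers $\delta$, $J$ and the new bounds depend only on the previous bounds, and never on $n$. We may therefore choose $n$ at the end, in terms of $d$ and $t$ alone. ∎

## 4. Quadratic triangulations

Two further dilations, both independent of $P$, make the triangulation first unimodular and then flag.

### 4.1. From bounded volume to volume one

We use the theorem of Knudsen, Mumford and Waterman in its original form for complexes [KKMS, Chapter III, Theorem 4.1]:

> Let $U$ be a finite simplicial complex whose simplices carry affine lattices containing their vertices, compatibly with passing to faces. Then there are a positive integer $c$ and a continuous function on $U$ with the following property. On each simplex the function is convex and piecewise-linear, and its domains of linearity are unimodular simplices for the lattice refined by the factor $c$.

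The factor $c$ depends on $U$. The usual coloring of a barycentric subdivision allows one complex to serve for many triangulations.

**Proposition 4.1.** *For all $d,W$ there is a positive integer $c(d,W)$ with the following property. If a lattice $d$-polytope $Q$ has a regular lattice triangulation whose simplices have normalized volume at most $W$, then $c(d,W)Q$ has a regular unimodular triangulation.*

*Proof.* Pass to the barycentric subdivision, dilate by $(d+1)!$ and enlarge $W$ accordingly. We may then assume that the vertices of the triangulation $\Delta$ are colored by $0,\dots,d$, with distinct colors in each simplex.

A *type* is a pair $(E,M)$, where $\emptyset\ne E\subseteq\{0,\dots,d\}$ and $M\subseteq\mathbb Q^E$ is a lattice which contains $\mathbb Z^E$ with index at most $W$ and on which the sum of the coordinates is integral. It defines a lattice simplex: the standard simplex of $\mathbb R^E$, with the points of $M$ of coordinate sum one. Its faces have the types $(E',M\cap\mathbb Q^{E'})$ for $\emptyset\neq E'\subseteq E$. The types form a finite poset, and every simplex of $\Delta$ has a type.

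Let $U$ be the order complex of this poset. A chain of types is a simplex in the barycentric subdivision of its largest member. Give it the induced lattice, refined by the factor $(d+1)!$. Then $U$ satisfies the hypotheses of the theorem above, and it depends only on $d$ and $W$.

Taking types maps the barycentric subdivision of $\Delta$ to $U$. On each simplex this map is an isomorphism which respects the refined lattices. Pull back the function provided by the theorem and apply (R1). ∎

### 4.2. A flag triangulation from a weight of rank five

The following construction modifies the sorting order of [St1, Theorem 14.2], so that the factors of a standard monomial have nested supports.

**Proposition 4.2.** *If a lattice $d$-polytope $Q$ has a regular unimodular triangulation $\Delta$, then $cQ$ has a quadratic triangulation for every integer $c\ge d+1$.*

*Proof.* Number the vertices of $\Delta$ by $1,2,\dots$. By unimodularity, the lattice points of $jQ$ correspond to the multisets of $j$ vertices whose support is a face of $\Delta$. Put $A=cQ\cap\mathbb Z^d$. For $p\in A$ let $S(p)$ be its support. Remove one copy of each element of $S(p)$, and write what remains as a word $p_1\le\dots\le p_{e(p)}$, where $e(p)=c-|S(p)|$.

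Call a sequence $p^1,\dots,p^k$ in $A$ *standard* if:

1. $S(p^1)\supseteq\dots\supseteq S(p^k)$, and all letters of all the words lie in $S(p^k)$;
2. when the words are written as left-justified rows, reading the columns from left to right, each from top to bottom, gives a weakly increasing sequence.

Every lattice point of $kcQ$ is the sum of exactly one standard sequence. Indeed, let $m_v$ be the multiplicities in its multiset. Condition (1) forces $S(p^j)=\{v\mid m_v\ge j\}$, and it forces $v$ to occur $\max(m_v-k,0)$ times in the words. The row lengths $c-|S(p^j)|$ are non-negative because $c\ge d+1$, and they add up to the number of letters. Condition (2) then prescribes a unique filling.

A sequence is standard if and only if all pairs $(p^i,p^j)$ with $i<j$ are standard. In a standard pair $(p,q)$ with $p\ne q$, the vector $(e(p),\sum_sp_s)$ is lexicographically smaller than $(e(q),\sum_sq_s)$. Consequently, a multiset in $A$ can be ordered to a standard sequence as soon as each of its pairs can. We then call the corresponding monomial standard. Note that $(p,p)$ is always standard.

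Let $F$ be a convex function defining $\Delta$, and put
$$\omega(p)=\Big(F(p/c),\ \ e(p),\ \ -e(p)^2,\ \ -\sum_s\Big(s+\frac{e(p)}{c+1}\Big)p_s,\ \ -\Big(\sum_sp_s\Big)^2\Big)\in\mathbb R^5.$$
We claim that among the unordered pairs $\{p,q\}$ with a given sum $m$, the standard one is the unique lexicographic minimizer of $\omega(p)+\omega(q)$. Consider the coordinates in turn.

- The first is minimal exactly when $p/c$ and $q/c$ lie in a common simplex, that is, when the multisets of $p$ and $q$ add up to that of $m$.
- The second is then minimal exactly when every $v$ with $m_v\ge2$ lies in both supports.
- The third is then minimal exactly when all $v$ with $m_v=1$ lie in the same support. The supports and the multiset of letters are now those of the standard pair.
- By the rearrangement inequality, the fourth forces the standard filling if $e(p)\ne e(q)$. If $e(p)=e(q)$, it determines the two letters in each column.
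- In the latter case, the fifth places the larger letters of all columns in the same row.

This proves the claim. Choose a real weight $\omega'$ on $A$ which makes the same finitely many strict comparisons in degree two.

A non-standard monomial contains a non-standard pair, so it is congruent modulo $I_A$ to a monomial of smaller weight. The standard monomial is therefore the unique lightest one in each congruence class. Hence $\operatorname{in}_{\omega'}(I_A)$ is generated by the non-standard quadratic monomials, and these are squarefree.

The set $A$ affinely generates $\mathbb Z^d$. By [St1, Theorem 8.3 and Corollary 8.9], a squarefree initial ideal of $I_A$ is the Stanley–Reisner ideal of the regular triangulation defined by the weight, and this triangulation is unimodular. It is flag because the ideal is generated in degree two. ∎

**Theorem 4.3.** *For all $d,t$ there is a positive integer $c_{d,t}$ such that $cP$ has a quadratic triangulation for every $t$-tame lattice $d$-polytope $P$ and every positive multiple $c$ of $c_{d,t}$.*

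*Proof.* Clear the bounded denominators in Theorem 3.3 and apply Proposition 4.1. This gives $c'$, depending only on $d$ and $t$, such that $c'P$ has a regular unimodular triangulation. By Proposition 4.2 we may take $c_{d,t}=(d+1)c'$. ∎

## 5. Degenerations to unions of linear spaces

We now return to toric varieties.

*Proof of Theorem A.* By Proposition 2.2, the polytope $P$ is $d$-tame. Apply Theorem 4.3 and put $c_d=c_{d,d}$. ∎

The same proof applies to simplicial toric varieties whose cones have multiplicity at most $\mu$, with the factor $c_{d,d\mu}$.

*Proof of Corollary B.* By Mori's cone theorem, $K_X+mL$ is ample for $m\ge d+2$. Subtracting $K_X$ leaves the nef divisor $mL$, so Theorem A gives (1). In (2), the divisor $\nu L-K_X$ is non-negative on all invariant curves, hence nef. So Theorem A applies to $\nu L$. ∎

**Corollary 5.1.** *Let $X$, $L$, $P$ and $c$ be as in Theorem A, and put $A=cP\cap\mathbb Z^d$, so that $X\cong X_A$. There is a flag triangulation $\mathcal Q$ of $cP$ with vertex set $A$ such that:*

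1. *the Stanley–Reisner ideal of $\mathcal Q$ is an initial ideal of $I_A$; in particular $X$ degenerates flatly to a reduced union of coordinate subspaces of dimension $d$;*
2. *the monomials in which any two distinct variables are joined by an edge of $\mathcal Q$ form a basis of $\bigoplus_{k\ge0}H^0(X,kcL)$;*
3. *for every $N\ge1$ and every rational $\Psi$ in the non-empty GKZ-cone $C(\mathcal Q,N)$, the coordinates form a Khovanskii basis for $\mathcal V_\Psi$, and the associated graded algebra is the Stanley–Reisner ring of $\mathcal Q$.*

*Proof.* Take the triangulation given by Theorem A. Statements (1) and (2) were obtained in the proof of Proposition 4.2.

The cone $C(\mathcal Q,N)$ is non-empty because $\mathcal Q$ is regular [CCFL, §3.4]. By the proof of [CCFL, Theorem 5.1], the graded algebra has a basis $\bar f_u$ indexed by the monoid generated by $A$. The product $\bar f_u\bar f_w$ equals $\bar f_{u+w}$ if $u$ and $w$ lie in the cone over a common cell, and it is zero otherwise. Each cell is a unimodular simplex, so its monoid is freely generated by its vertices. This gives (3). ∎
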